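\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Kingman's model with random mutation probabilities:\\ condensation at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
For Kingman's model with i.i.d.\ mutation probabilities, Yuan found a sufficient condition for the absence of condensation on the largest mutant fitness. We decide when it is also necessary, and we express it exactly through one fractional moment of a finite sum. Randomness changes the nature of the transition. If the mutant distribution has a polynomial tail of exponent larger than $3/2$, then for every non-constant mutation probability the condensate survives at the critical point and then drops to zero discontinuously. For any exponent larger than $1$, it survives if and only if the critical point differs from that of the averaged model. We also prove Yuan's conjecture on the comparison of his two random models, in the stronger form of a stochastic order. The main tool is a representation by the disordered pinning model.
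\end{abstract}

\noindent{\footnotesize{\em Keywords and phrases.} House of Cards, mutation-selection balance, condensation, disordered pinning, fractional moments, stochastic order.}

\section{Motivation}

Kingman \cite{K78} described an infinite haploid population in which selection favours high fitness values, while mutation replaces the fitness by an independent sample from a fixed law $Q$. When mutation is rare, a positive fraction of the population condenses on the largest fitness value. This fraction vanishes continuously as the mutation probability rises to a critical value. Dereich and M\"orters \cite{DM13} analysed the emergence of the condensate through a renewal equation, and Coron and H\'enard \cite{CH24} treated periodic environments.

Yuan \cite{Y1,Y2} let the mutation probabilities be i.i.d.\ and proved convergence to a random equilibrium. His condensation criterion is complete when the initial population contains types fitter than all possible mutants. In the remaining case it only says that there is no condensation if a certain number $F\geq0$ is positive. He also conjectured that the equilibrium is less fit than the one obtained by drawing a single random mutation probability for all generations.

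We observe that $F$ is the free energy of a disordered pinning model \cite{G07}, and that condensation means that the sum of its partition functions is finite. For polynomial kernels and disorder with all exponential moments, Mourrat \cite{M12} proved this finiteness strictly inside the delocalised phase, using the variational formula of Cheliotis and den Hollander \cite{CdH13}. The critical point is excluded there and in the later work \cite{P24}, and we know of no earlier result deciding it when disorder shifts the critical point.

This paper treats the critical point as well. For polynomial tails of exponent larger than $1$ the answer is complete, and it needs neither regular variation of $Q$ nor any assumption on the law of the mutation probability. We then prove the conjecture, for all $Q$.

\section{Models}

\subsection{The deterministic models}
For a probability measure $u$ on $[0,1]$, let $S_u$ be the largest point of its support. Fix probability measures $Q\neq\delta_0$ and $P_0$ with $h:=S_{P_0}\geq S_Q$. Given mutation probabilities $b_n\in[0,1)$, the fitness distributions evolve by
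\begin{equation}\label{rec}
P_n(dx)=(1-b_n)\frac{xP_{n-1}(dx)}{\int yP_{n-1}(dy)}+b_nQ(dx),\qquad n\geq1.
\end{equation}
{\it Kingman's model} is the case $b_n\equiv b$. Put $b_*=\big(\int\frac{Q(dx)}{1-x/h}\big)^{-1}\in[0,1)$.

\begin{theorem}[Kingman \cite{K78}]\label{king}
In Kingman's model $P_n$ converges weakly to a limit $\K_b$. If $b>b_*$, then $\K_b(dx)=bQ(dx)/(1-zx)$, where $z\in(0,1/h)$ makes the total mass one. If $0<b\leq b_*$, then
$$\K_b(dx)=\frac{bQ(dx)}{1-x/h}+\Big(1-\frac b{b_*}\Big)\delta_h(dx).$$
Finally $\K_0=\delta_h$.
\end{theorem}

\subsection{The random models}
Let $\beta\in[0,1)$ be a random variable with $b:=\E[\beta]>0$, and let $(\beta_n)$ be independent copies of it. We keep the terminology of \cite{Y2}. The {\it first random model} has $b_n=\beta_n$, and $P_n$ converges in distribution to a random measure $\I$ \cite{Y1}. The {\it second random model} has $b_n\equiv\beta$, and its equilibrium is $\A=\K_\beta$.

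We write $u(h)$ for $u(\{h\})$. There is {\it condensation} in the first random model if $Q(h)=0$ and $\I(h)>0$ a.s.

\section{Notations and results}

\subsection{Preliminary results}
Define a backward sequence by $P_n^n=\delta_h$ and
\begin{equation}\label{back}
P_{j-1}^n(dx)=(1-b_j)\frac{xP_j^n(dx)}{\int yP_j^n(dy)}+b_jQ(dx),\qquad 1\leq j\leq n.
\end{equation}
We use the following facts from \cite{Y1}, which are recalled in \cite[Sections 2.2 and 3.1]{Y2}. For every $(b_j)$, the measure $P_0^n$ converges in total variation. For $b_j\equiv b$ the limit is $\K_b$. For $b_j=\beta_j$ it has the law of $\I$, and we take it as our version of $\I$. If $Q(h)=0$, then $\P(\I(h)>0)\in\{0,1\}$. Set
$$F:=\E\Big[\ln\int y\,\I(dy)\Big]-\E\big[\ln\big(h(1-\beta)\big)\big].$$

\begin{theorem}[Yuan \cite{Y1}, {\cite[Theorem 2]{Y2}}]\label{yuan}
If $h=S_Q$ and $F>0$, there is no condensation.
\end{theorem}

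For $h>S_Q$ a necessary and sufficient condition is given in the same place. So {\it we assume $h=S_Q$ and $Q(h)=0$}, except in Theorem \ref{comp} and its proof.

\subsection{Notations on paths}
Let
$$\xi=\frac{\beta}{1-\beta},\qquad \xi_j=\frac{\beta_j}{1-\beta_j},\qquad q(n)=\int(x/h)^nQ(dx),\qquad \|q\|=\sum_{n\geq1}q(n).$$
A {\it path} from $a$ to $n$ with $k$ steps is a sequence of integers $a=i_0<\dots<i_k=n$. Its {\it weight} is $\prod_{l=1}^kq(i_l-i_{l-1})\xi_{i_l}$. Let $Z_{a,n}$ be the total weight of the paths from $a$ to $n$, with $Z_{a,a}=1$. Write $Z_n=Z_{0,n}$, and let $Z_n^{(k)}$ be the contribution of the paths with $k$ steps. For $n\geq1$,
$$Z_n=\xi_n\widehat Z_n,\qquad\text{where}\quad \widehat Z_n:=\sum_{j<n}Z_j\,q(n-j).$$
These are the partition functions of the pinning model with kernel $q$. The determinant $|W^n|$ of \cite{Y2} equals $h^{n+1}\widehat Z_{n+1}/(\xi_1\cdots\xi_n)$ when the $\xi_j$ are positive. Put
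$$Y_a^n=\sum_{m=a}^nZ_{a,m},\quad Y_a=Y_a^\infty,\quad Y^n=Y^n_0,\quad Y=Y_0,\quad Z^*=\sup_{n\geq0}Z_n.$$

\begin{lemma}\label{rep}
We have $F=\lim_n\frac1n\E[\ln Y^n]$ and $\I(h)=(1-\beta_1)/Y_1$. In particular, condensation occurs if and only if $Y<\infty$ a.s.
\end{lemma}

Two numbers govern the results:
$$\sigma:=1\wedge\inf\Big\{s>0:\sum_nq(n)^s<\infty\Big\},\qquad \kappa:=\E[\xi]\,\|q\|\in(0,\infty].$$
For example, if $Q([h-\epsilon,h])=\epsilon^{a+o(1)}$ with $a\geq1$, then $\sigma=1/a$. Since $\sum_n\E[Z_n^{(k)}]=\kappa^k$, we have $\E[Y]<\infty$ exactly when $\kappa<1$.

\subsection{Main results}

{\bf\noindent 1). Condensation criterion.}

\begin{theorem}\label{crit}
Assume $\sigma>0$. The law of $\beta$ is arbitrary.
\begin{enumerate}
\item $F=0$ if and only if
\begin{equation}\label{frac}
\E[Z_n^{\sigma}]\leq1\qquad\text{for all }n\geq1.
\end{equation}
\item If $\kappa\neq1$, condensation occurs if and only if $F=0$. The same holds for every $\kappa$ if $\sigma<2/3$ and $\beta$ is not constant.
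\item If $\kappa>1$ and $F=0$, there is $C<\infty$ such that $\P(Y>u)\leq Cu^{-\sigma}$ for all $u>1$.
\end{enumerate}
\end{theorem}

Condition (\ref{frac}) does not involve the equilibrium. Each $Z_n$ is an explicit polynomial in $\xi_1,\dots,\xi_n$.

\vspace{3mm}
{\bf\noindent 2). The critical point.}

To move through the transition, replace every $\xi_j$ by $t\xi_j$ with $t>0$. This amounts to replacing $\beta$ by $t\beta/(1-\beta+t\beta)$. Write $F(t)$ and $Y(t)$ for the resulting quantities, which are nondecreasing in $t$, and set
$$t_c:=\sup\{t>0:F(t)=0\},\qquad t_a:=1/\kappa,$$
with $\sup\emptyset=0$. Here $t_a$ is the critical point of the averaged model, in which $\xi$ is replaced by $\E[\xi]$. We will see that $t_a\leq t_c<\infty$.

\begin{theorem}\label{point}
Suppose $t_c>0$. If $\sigma=0$, suppose also that $\beta$ is bounded away from $1$. Then condensation occurs for $t<t_c$ and does not occur for $t>t_c$. At $t=t_c$ we have $F(t_c)=0$, and the following holds.
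\begin{enumerate}
\item If $\sigma=0$, there is no condensation.
\item If $0<\sigma<1$, there is condensation if and only if $t_c>t_a$.
\item If $\sigma=1$, then $t_c=t_a$, and there are examples with and without condensation.
\end{enumerate}
\end{theorem}

The last assertion of Theorem \ref{crit}(2), applied at $t_c$, gives the following.

\begin{corollary}
If $0<\sigma<2/3$, $\beta$ is not constant and $t_c>0$, then the condensate size is a.s.\ positive at $t=t_c$ and a.s.\ zero for every $t>t_c$.
\end{corollary}

This jump is absent from Kingman's model, where the condensate size is $(1-b/b_*)_+$.

\begin{remark}
Both alternatives of Theorem \ref{point}(2) occur with non-constant $\beta$. For regularly varying $q$ with $2/3<\sigma<1$, weak disorder gives $t_c=t_a$ \cite{A08,T08}. See \cite{BL18} for the marginal case $\sigma=2/3$. For regularly varying $q$, the equality $t_c=t_a$ in Theorem \ref{point}(3) is due to Alexander and Zygouras \cite{AZ10}.
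\end{remark}

{\bf\noindent 3). Comparison of the three models.}

\begin{theorem}\label{comp}
For any $Q$, any $h\geq S_Q$ and any bounded nondecreasing function $\phi$ on $[0,1]$,
$$\E\Big[\int\phi\,d\I\Big]\leq\int\phi\,d\K_b\leq\E\Big[\int\phi\,d\A\Big].$$
\end{theorem}

The choices $\phi(y)=y^k$ and $\phi=\mathbf 1_{[h,1]}$ prove the conjecture of \cite[Section 3.3]{Y2}: the second random model dominates the first in all moments and in condensate size. For $h=S_Q$, the first inequality was known for these choices, in strict form, and the second was known for the condensate size \cite[Theorems 5 and 7]{Y2}.

\begin{remark}
Theorem 7 in the arXiv version of \cite{Y2} also asserts that no general inequality holds between $\int y\,\K_b(dy)$ and $\E[\int y\,\A(dy)]$, on the ground that the former is not convex in $b$ for uniform $Q$. That assertion is incorrect. As an independent check, in that example $\int y\,\K_b(dy)$ is the largest eigenvalue of the self-adjoint operator $f\mapsto(1-b)xf+b\langle\sqrt x,f\rangle\sqrt x$ on $L^2(Q)$. The operator is affine in $b$, so this eigenvalue is convex in $b$.
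\end{remark}

\section{Perspectives}
Two boundary cases are not fully settled. When $\sigma=\kappa=1$, both behaviours occur, and we have no criterion simpler than $Y<\infty$. When $\sigma=0$, we do not treat mutation probabilities that come arbitrarily close to $1$.

Theorems \ref{crit} and \ref{point} are also statements about pinning models whose kernel is a moment sequence, such as $q(n)=(n+1)^{-1-\alpha}$ with $\alpha>0$. They identify the quenched critical point through the moments of order $1/(1+\alpha)$. They also show that the grand canonical partition function is finite at that point exactly when it differs from the annealed one. It would be interesting to know whether the exponent in Theorem \ref{crit}(3) is sharp at $t_c$, and what shape the wave travelling towards the critical condensate takes.

\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line. For $s\leq1$ we constantly use $(\sum x_i)^s\leq\sum x_i^s$. As $Q$ is a probability measure,
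\begin{equation}\label{qprop}
q\text{ is nonincreasing},\qquad 0<q\leq1,\qquad q(d+d')\geq q(d)q(d').
\end{equation}
The definition of $\sigma$ and the monotonicity of $q$ give
\begin{equation}\label{qtail}
q(n)=o(n^{-1/s})\ \text{ if }\sigma<s<1,\qquad \limsup_nn^{1/s}q(n)=\infty\ \text{ if }0<s<\sigma.
\end{equation}
Concatenating paths gives $Z_{n+m}\geq Z_nZ_{n,n+m}$, and the last factor is a copy of $Z_m$ independent of $\xi_1,\dots,\xi_n$.

\subsection{Proof of Lemma \ref{rep}}
Fix $n$ and define
$$\mu_j=\delta_h+\sum_{i=j+1}^n\xi_iY_i^n\,(x/h)^{i-j-1}Q,\qquad 0\leq j\leq n.$$
Splitting paths at their first step shows that $\int(x/h)\,d\mu_j=Y_j^n$. Hence $\mu_{j-1}=(x/h)\mu_j+\xi_jY_j^nQ$, and this measure has total mass $Y_j^n/(1-\beta_j)$. So the normalised measures $\mu_j$ satisfy (\ref{back}) with $b_j=\beta_j$, and they are the $P_j^n$. It follows that
$$P_0^n(h)=\frac{1-\beta_1}{Y_1^n},\qquad \frac{\int yP_j^n(dy)}{h(1-\beta_{j+1})}=\frac{Y_j^n}{Y_{j+1}^n}\quad(0\leq j<n).$$
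Convergence in total variation gives the formula for $\I(h)$.

Now take logarithms in the second identity and sum over $j$, which yields $\ln Y^n$. The variable $\int yP_j^n(dy)$ lies in $[hq(1),h]$ and has the law of $\int yP_0^{n-j}(dy)$. Bounded convergence and Ces\`aro averaging give the formula for $F$.\qed

\subsection{Proof of Theorem \ref{crit}}

The first lemma applies the rare-stretch strategy of \cite{BG04,BGLT08}.

\begin{lemma}\label{rare}
If $\sigma>0$ and $F=0$, then (\ref{frac}) holds.
\end{lemma}
\begin{proof}
Fix $0<s<\sigma$. We claim that
\begin{equation}\label{weak}
\P(Z_n\geq u)\leq u^{-s}\qquad\text{for all }n\geq1,\ u>1.
\end{equation}
Suppose this fails for some $n,u$. Take $s<s_1<s_2<\sigma$ and, by (\ref{qtail}), a large $N$ with $q(N)\geq N^{-1/s_2}$. Choose the integer $j$ with $N^{1/s_1}\leq u^j<uN^{1/s_1}$, and fix $c_0>0$ with $\P(\xi\geq c_0)>0$.

Cut the positive integers into blocks of length $\ell=jn+1=O(\ln N)$. Call the block $[a,a+jn]$ good if $\xi_aZ_{a,a+jn}\geq c_0N^{1/s_1}$. Blocks are good independently, with probability
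$$p\geq\P(\xi\geq c_0)\,u^{-js}\geq cN^{-s/s_1}.$$
Keep only the paths that visit the first and last site of each good block and jump directly from one good block to the next. These jumps are i.i.d.\ copies of a variable $D$ with $\E[D]\leq\ell/p=o(N)$. By (\ref{qprop}), $\ln q(D)\geq(1+D/N)\ln q(N)$. Therefore, for large $N$,
$$\ln(c_0N^{1/s_1})+\E[\ln q(D)]\geq\Big(\frac1{s_1}-\frac1{s_2}-o(1)\Big)\ln N>0.$$
The law of large numbers gives $\liminf_m\frac1m\ln Y^m>0$ a.s. By Fatou's lemma $F>0$, a contradiction.

For $0<r<s$, (\ref{weak}) gives $(\E[Z_n^r])^j\leq\E[Z_{jn}^r]\leq s/(s-r)$ for every $j$. Hence $\E[Z_n^r]\leq1$ for all $r<\sigma$, and we let $r\uparrow\sigma$.
\end{proof}

The next lemma turns a bound for each endpoint into a bound for the sum over all endpoints. Let $\sigma<s<1$ and $\E[\xi^s]<\infty$, and put
$$a_k=\sum_n\E\big[(Z_n^{(k)})^s\big].$$
Then $a_0=1$ and $a_1<\infty$. Splitting a path after $k$ steps gives $a_{k+l}\leq a_ka_l$. Thus
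$$\rho(s):=\lim_ka_k^{1/k}=\inf_{k\geq1}a_k^{1/k}\geq q(1)^s\E[\xi^s]>0,$$
and
\begin{equation}\label{rho}
\E[Y(t)^s]\leq\sum_kt^{ks}a_k<\infty\qquad\text{whenever }t^s\rho(s)<1.
\end{equation}

\begin{lemma}\label{count}
In this setting, if $\E[(Z_n^{(k)})^s]\leq C\lambda^k$ for all $n,k$, then $\rho(s)\leq\lambda$.
\end{lemma}
\begin{proof}
By (\ref{qtail}) there is $\eta>0$ with $\sum_{d>x}q(d)^s\leq Cx^{-\eta}$ for $x>0$. Fix $\delta>0$. A path from $0$ with $k$ steps that ends beyond $e^{\delta k}$ has a step longer than $e^{\delta k}/k$. Splitting it at such a step, we get
$$a_k\leq Ce^{\delta k}\lambda^k+\E[\xi^s]\sum_{d>e^{\delta k}/k}q(d)^s\ \sum_{j=0}^{k-1}a_ja_{k-1-j}.$$
Write $\rho=\rho(s)$. Since $a_j\leq C(\rho e^{\eta\delta/2})^j$, the second term is at most $Ck^{1+\eta}e^{-\eta\delta k/2}\rho^k=o(\rho^k)$. As $a_k\geq\rho^k$, we obtain $\rho\leq e^\delta\lambda$. Let $\delta\downarrow0$.
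\end{proof}

We now reach the critical point itself. Supermultiplicativity upgrades a subcritical estimate to one with constant $1$, which survives the limit. Hutchcroft \cite{H16} used this principle in percolation.

\begin{lemma}\label{max}
If $0<\sigma<1$ and (\ref{frac}) holds, then $\P(Z^*>u)\leq u^{-\sigma}$ for all $u>1$.
\end{lemma}
\begin{proof}
Truncating $\xi$ preserves (\ref{frac}). By monotone convergence we may therefore assume that $\xi$ is bounded, and it suffices to prove the bound for the weights $t\xi$ with $t<1$.

Now $\kappa<\infty$. We have $\E[(Z_n^{(k)})^\sigma]\leq1$ and $\E[Z_n^{(k)}]\leq\kappa^k$. H\"older's inequality gives
$$\E\big[(Z_n^{(k)})^s\big]\leq\kappa^{k(s-\sigma)/(1-\sigma)},\qquad\sigma<s<1.$$
By Lemma \ref{count}, $\rho(s)\leq\kappa^{(s-\sigma)/(1-\sigma)}$. So for each $t<1$ there is $s>\sigma$ with $t^s\rho(s)<1$, and then $\E[Y(t)^s]<\infty$.

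Work with the weights $t\xi$. Let $T=\inf\{n:Z_n>u\}$ and $p=\P(T<\infty)$. On $\{T<\infty\}$, the sequence $(Z_{T,T+m})_{m\geq0}$ is a fresh copy of $(Z_m)_{m\geq0}$. Iterating gives $\P(Z^*>u^j)\geq p^j$. Hence $p^ju^{js}\leq\E[Y(t)^s]$ for all $j$, which forces $p\leq u^{-s}\leq u^{-\sigma}$.
\end{proof}

\begin{lemma}\label{sum}
If $\|q\|<\infty$ and $\kappa>1$, there is $C$ such that $\E[Y;Z^*\leq u]\leq C\,\E[Z^*\wedge u]$ for all $u>1$.
\end{lemma}
\begin{proof}
Choose $A$ and $L$ such that $\kappa':=q_L\E[\xi\wedge A]>1$, where $q_L=\sum_{d=1}^Lq(d)$. Let $T=N\wedge\inf\{n:Z_n>u\}$ and
$$V=\sum_{n=1}^T\widehat Z_n,\qquad V'=\sum_{n=1}^T(\xi_n\wedge A)\widehat Z_n.$$
For $n\leq T$ we have $\widehat Z_n\leq\|q\|(Z^*\wedge u)$, so both sums are bounded. The event $\{n\leq T\}$ and the variable $\widehat Z_n$ depend only on $\xi_1,\dots,\xi_{n-1}$. Hence $\E[V']=\E[\xi\wedge A]\,\E[V]$. On the other hand,
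$$V\geq q_L\sum_{j\leq T-L}Z_j\geq q_L\big(V'-LA\|q\|(Z^*\wedge u)\big).$$
Taking expectations gives $(\kappa'-1)\E[V]\leq q_LLA\|q\|\,\E[Z^*\wedge u]$. As $N\to\infty$, $V$ increases to $\|q\|Y$ on $\{Z^*\leq u\}$.
\end{proof}

It remains to consider $\kappa=1$. In that case we may replace $(q,\xi)$ by $(q/\|q\|,\|q\|\xi)$, which changes no weight. We call this the {\it normalised setting}: $\|q\|=\E[\xi]=1$, and $q$ is still nonincreasing and satisfies (\ref{qtail}). Let $(\tau_k)$ be the random walk from $0$ with step law $q$.

For regularly varying kernels, the next lemma is the disorder relevance theorem of \cite{DGLT09,BL18}. We adapt their change of measure to general $q$.

\begin{lemma}\label{relevant}
If $\kappa=1$, $\sigma<2/3$ and $\beta$ is not constant, then $Y(t)<\infty$ a.s.\ for some $t>1$.
\end{lemma}
\begin{proof}
Use the normalised setting. By (\ref{qtail}), $q(n)\leq Cn^{-3/2}$ and $\E[\tau_1^r]<\infty$ for some $r\in(1/2,1)$. Take $\nu\in(1/r,2)$, and put $m=\lceil k^\nu\rceil$ and $\delta=r\nu-1>0$. Then
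$$\P(\tau_k>m)\leq k\,\E[\tau_1^r]\,m^{-r}\leq Ck^{-\delta}.$$

The variable $M_k=\sum_nZ_n^{(k)}$ has mean one. The law $\widetilde\P$ with density $M_k$ is obtained by sampling $\tau_1,\dots,\tau_k$ and size-biasing $\xi_i$ at these $k$ sites. As $\xi$ is not constant, there is a bounded $f$ with $\E[f(\xi)]=0$ and $\E[\xi f(\xi)]=1$. Let $E=\{\sum_{i=1}^mf(\xi_i)>k/2\}$. Hoeffding's inequality, applied under $\P$ and under $\widetilde\P$ given $(\tau_i)$, yields
$$\P(E)\leq e^{-ck^{2-\nu}},\qquad\widetilde\P(E^c)\leq Ck^{-\delta}+e^{-ck^{2-\nu}}.$$
For fixed $s\in(5/6,1)$, H\"older's inequality gives
$$\E[M_k^s]\leq\P(E)^{1-s}+\widetilde\P(E^c)^s=O(k^{-\delta s}).$$

If $\tau_k=n$, some step is at least $n/k$. So $\E[Z_n^{(k)}]=\P(\tau_k=n)\leq kq(\lceil n/k\rceil)\leq Ck^{5/2}n^{-3/2}$. Splitting the sum $a_k$ at $n=k^{12}$, we find
$$a_k\leq k^{12(1-s)}\E[M_k^s]+\sum_{n>k^{12}}\P(\tau_k=n)^s=O\big(k^{12(1-s)-\delta s}+k^{-1/2}\big).$$
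For $s$ close to $1$ this tends to $0$. Hence $\rho(s)<1$, and (\ref{rho}) concludes.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{crit}]
1. One direction is Lemma \ref{rare}. Conversely, (\ref{frac}) gives $\E[\ln Y^n]\leq\sigma^{-1}\ln\E[(Y^n)^\sigma]\leq\sigma^{-1}\ln(n+1)$, so $F=0$.

3. Let $\kappa>1$ and $F=0$. We first note that
\begin{equation}\label{ann}
\E[Z_n]\leq1\ \text{ for all }n\quad\Longleftrightarrow\quad\kappa\leq1.
\end{equation}
Indeed, if $\kappa\leq1$, then $\E[Z_n]$ is the probability that a possibly defective renewal process visits $n$. Conversely, the left side makes $\sum_n\E[Z_n]z^n=\sum_k(\E[\xi]\sum_dq(d)z^d)^k$ finite for all $z\in(0,1)$, so $\kappa\leq1$.

By (\ref{frac}) and (\ref{ann}) we must have $\sigma<1$, and so $\|q\|<\infty$. Lemma \ref{max} gives $\E[Z^*\wedge u]\leq u^{1-\sigma}/(1-\sigma)$. By Lemma \ref{sum},
$$\P(Y>u)\leq\P(Z^*>u)+u^{-1}\E[Y;Z^*\leq u]\leq Cu^{-\sigma}.$$

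2. Condensation implies $F=0$ by Theorem \ref{yuan}. Suppose $F=0$. If $\kappa<1$, then $\E[Y]<\infty$. If $\kappa>1$, then $Y<\infty$ a.s.\ by assertion 3. If $\kappa=1$, $\sigma<2/3$ and $\beta$ is not constant, then $Y<\infty$ a.s.\ by Lemma \ref{relevant}. Lemma \ref{rep} concludes in each case.
\end{proof}

\subsection{Proof of Theorem \ref{point}}

We need two situations in which condensation persists when $t$ is slightly increased. The first is proved by coarse graining in the style of \cite{GLT10}. It is related in spirit to the equivalence of strong and very strong disorder for directed polymers \cite{JL24}.

\begin{lemma}\label{coarse}
If $\kappa=1$, $1/2<\sigma<1$ and $Y<\infty$ a.s., then $Y(t)<\infty$ a.s.\ for some $t>1$.
\end{lemma}
\begin{proof}
Use the normalised setting. Fix $1<\mu<1/\sigma<\lambda<2$ and $s\in(1/\mu,1)$. By Lemma \ref{peak} in the Appendix, there are arbitrarily large $N$ with
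\begin{equation}\label{peaks}
q(n)\leq q(N)(N/n)^\lambda\ \ (n\leq N),\qquad q(n)\leq q(N)(N/n)^\mu\ \ (n\geq N).
\end{equation}
We consider only such $N$. For $1\leq a\leq N$ put $g(a)=(N/a)^{\lambda/2}\geq1$ and $\bar a=N+1-a$, and define
$$X=q(N)\sum_{1\leq a\leq e\leq N}g(a)\,\xi_aZ_{a,e}\,g(\bar e).$$

{\it Step 1: a finite-size condition.} Cut the integers into blocks $(iN,(i+1)N]$. A step from position $e$ of one block to position $a$ of the $d$-th next block has length $(d-1)N+a+\bar e-1$. This is at least $\max(a,\bar e)$ and at least $(d-1)N$. By (\ref{peaks}), its $q$-factor is at most $c_d\,q(N)g(a)g(\bar e)$, where $c_1=1$ and $c_d=(d-1)^{-\mu}$ for $d\geq2$.

Let $X_i$ be the copy of $X$ in block $i$. The site $0$ is the last site of block $-1$. Grouping paths by the blocks they visit gives
$$Y\leq1+g(1)\sum_{j\geq1}\ \sum_{-1=i_0<i_1<\dots<i_j}\ \prod_{l=1}^jc_{i_l-i_{l-1}}X_{i_l}.$$
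The $X_i$ are independent, so $\E[Y^s]<\infty$ as soon as $\E[X^s]\sum_dc_d^s<1$. Here $\sum_dc_d^s$ is finite and does not depend on $N$. Replacing $\xi$ by $t\xi$ with $t>1$ multiplies $X$ by at most $t^N$. It therefore suffices to prove that $\E[X^s]\to0$ as $N\to\infty$.

{\it Step 2: the boundary terms.} The sequence $w_n=\E[Z_n]$ is nonincreasing by Lemma \ref{mono} in the Appendix. Put $U=\sum_{j=0}^Nw_j$ and $m=\lfloor N/2\rfloor$. Decomposing on the last point of $(\tau_k)$ in $[0,m]$,
$$1=\sum_{j=0}^mw_j\,\P(\tau_1>m-j)\geq\frac U2\cdot\frac N2\,q(N).$$
Thus $Nq(N)U\leq4$.

Let $\delta\leq1/4$, and let $X'$ be the part of $X$ where $a\leq\delta N$ or $\bar e\leq\delta N$. For $a\leq N/4$ we have
$$\sum_{e=a}^Nw_{e-a}\,g(\bar e)\leq 2U+\frac{4U}N\sum_{r=1}^Ng(r)\leq CU.$$
Here we used $g(\bar e)\leq2$ for $e\leq N/2$, and $w_{e-a}\leq4U/N$ for $e>N/2$. Also $\sum_{a\leq\delta N}g(a)\leq C\delta^{1-\lambda/2}N$. As $\E[\xi_aZ_{a,e}]=w_{e-a}$ is invariant under the exchange of $a$ and $\bar e$, we get $\E[X']\leq C\delta^{1-\lambda/2}$ uniformly in $N$.

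{\it Step 3: the bulk.} We have $X-X'\leq\delta^{-\lambda}B_N$, where
$$B_N:=q(N)\sum_{1\leq a\leq e\leq N}\xi_aZ_{a,e}\leq\sum_{a=1}^Nq(N)\,\xi_aY_a.$$
The $a$-th term on the right tends to $0$ and is at most $q(a)\xi_aY_a$. Moreover $\sum_aq(a)\xi_aY_a=Y-1<\infty$. So $B_N\to0$ a.s.\ by dominated convergence. Since $\E[B_N]\leq Nq(N)U\leq4$ and $s<1$, uniform integrability gives $\E[B_N^s]\to0$. Hence $\limsup_N\E[X^s]\leq(C\delta^{1-\lambda/2})^s$, and we let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{thin}
Assume $\sigma=0$ and $\xi\leq A$.
\begin{enumerate}
\item If $F=0$, then $Y(t)<\infty$ a.s.\ for all $t<1$.
\item If $Y<\infty$ a.s., then $Y(t)<\infty$ a.s.\ for some $t>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Concatenate $j$ paths of length $n$ and erase the junction points. By (\ref{qprop}), this shows that $\widehat Z_{jn}$ is at least a product of $j$ copies of $\widehat Z_n$. Since $\widehat Z_{jn}\leq Y^{jn}$, Lemma \ref{rep} gives $\E[\ln\widehat Z_n]\leq nF=0$.

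Let $V\geq q(n)$ be the contribution to $\widehat Z_n$ of the paths with at most $k$ steps, and let $f=\ln V$, so that $\E[f]\leq0$. For $0<i<n$, let $p_i$ be the fraction of $V$ carried by paths through $i$. Then $\sum_ip_i\leq k$. Erasing the point $i$ and using (\ref{qprop}) gives $p_i\leq A(1-p_i)$. If $f_i$ denotes the infimum of $f$ over $\xi_i\in[0,A]$, then
$$f-f_i=-\ln(1-p_i)\leq(1+A)p_i,\qquad\text{so}\qquad\sum_i(f-f_i)^2\leq v:=(1+A)^2k.$$
For a function of independent variables, such a bound implies $\E[e^{s(f-\E[f])}]\leq e^{s^2v/2}$ for $s>0$ \cite[Theorem 6.7 and its proof]{BLM13}. Thus $\E[(Z_n^{(k)})^s]\leq A^se^{s^2v/2}$. Lemma \ref{count} gives $\rho(s)\leq e^{(1+A)^2s^2/2}$. For $t<1$ and small $s$ we get $t^s\rho(s)<1$, and (\ref{rho}) applies.

2. Since $q$ is nonincreasing, for $n\leq m\leq\infty$,
$$Y^m=Y^n+\sum_{j\leq n<i\leq m}Z_j\,q(i-j)\,\xi_iY_i^m\leq Y^n\,Y_n^m.$$
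In particular $Y^{n+1}\leq(1+A)Y^n$. Choose $u>1$ with $\P(Y>u)\leq1/2$, and let $T=\inf\{n:Y^n>u\}$ and $B=(1+A)u$. On $\{T<\infty\}$ we have $Y\leq BY_T$, where $Y_T$ is a fresh copy of $Y$. By induction $\P(Y>B^j)\leq2^{-j}$. So $\E[Y^s]<\infty$ for some $s\in(0,1)$, and $\E[Z_n^s]\to0$ by dominated convergence.

We finish with the criterion of \cite{DGLT09}. Since $\sigma=0$, we have $\sum_dd\,q(d)^s<\infty$. Hence
$$\epsilon_N:=\E[\xi^s]\sum_{j<N}\E[Z_j^s]\sum_{n\geq N}q(n-j)^s\longrightarrow0.$$
Fix $N$ with $\epsilon_N<1$. This inequality remains true for the weights $t\xi$ with some $t>1$. For those weights, splitting each path at its first point in $[N,\infty)$ gives, for every $M$,
$$\sum_{m\leq M}\E[Z_m^s]\leq\sum_{j<N}\E[Z_j^s]+\epsilon_N\sum_{m\leq M}\E[Z_m^s].$$
Therefore $\E[Y(t)^s]<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{point}]
By (\ref{ann}) and Lemma \ref{rep}, $t_c\geq t_a$. Also $F(t)\geq\ln q(1)+\E[\ln(1+t\xi)]$, so $t_c<\infty$. For $t'<t$ we have $Y^n(t)\leq(t/t')^nY^n(t')$. Thus $F(t)\leq F(t')+\ln(t/t')$, and $F(t_c)=0$.

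For $t>t_c$ there is no condensation, by Theorem \ref{yuan}. For $t<t_c$ there is condensation. If $\sigma=0$, this is Lemma \ref{thin}(1). If $\sigma>0$, apply Theorem \ref{crit}(2) at some $t'\in(t,t_c)$ with $t'\neq t_a$, and use $Y(t)\leq Y(t')$.

1. By Lemma \ref{thin}(2), condensation at $t_c$ would persist beyond $t_c$, which is impossible.

2. If $t_c>t_a$, apply Theorem \ref{crit}(2) at $t_c$. If $t_c=t_a$, rescale $\xi$ so that $t_c=\kappa=1$. For $\sigma>1/2$, Lemma \ref{coarse} excludes condensation. For $\sigma\leq1/2$, Lemma \ref{relevant} shows that $\beta$ is constant, and then $Y=\sum_k\kappa^k=\infty$.

3. The equality $t_c=t_a$ follows from Theorem \ref{crit}(1) and (\ref{ann}). A constant $\beta$ gives no condensation at $t_c$.

For the opposite behaviour, let $Q$ have density proportional to $(1-\ln(1-x))^{-4}$ on $[0,1)$. Then $q(n)\sim c/(n\ln^4n)$ and $\sigma=1$. In the normalised setting, let $\xi=A$ with probability $1/A$ and $\xi=0$ otherwise, so that $t_c=1$. The process $\sum_{j\leq n}Z_j\P(\tau_1>n-j)$ has increments $(\xi_n-1)\widehat Z_n$. It is a nonnegative martingale that dominates $Z_n$, so $Z^*<\infty$ a.s. Every single path from $0$ has weight at most $Z^*$, and therefore
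$$\E[Y;Z^*\leq u]\leq\sum_{k\geq0}\P\Big(\sum_{i=1}^k\ln\big(Aq(\tau_i-\tau_{i-1})\big)\leq\ln u\Big).$$
The i.i.d.\ terms in the inner sum have finite variance, and positive mean if $A$ is large. The series then converges by the Hsu--Robbins theorem \cite{HR47}. Since $u$ is arbitrary, $Y<\infty$ a.s.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}

{\it The first inequality.} We show that $\int\phi\,dP_0^n$ is concave in each $b_i$. Jensen's inequality, applied to one coordinate at a time, then gives the result for $P_0^n$. Convergence in total variation passes it to the limit.

Define the linear maps $T_b\mu=(1-b)x\mu+b(\int x\,d\mu)Q$, and let $L=T_{b_1}\cdots T_{b_{i-1}}$. Write $P_{i-1}^n=(1-b_i)\nu+b_iQ$, where the probability measure $\nu$ does not depend on $b_i$. Then $P_0^n$ is the normalisation of $(1-b_i)L\nu+b_iLQ$.

The measure $\nu$ is a nonnegative combination of $\delta_h$ and of the measures $x^jQ$. So $\nu\succeq Q$ for the order of Lemma \ref{order} in the Appendix. By that lemma, the two trajectories started from $\nu$ and $Q$ remain ordered, and so do their mean fitnesses. The mass of $T_b\mu$ is $\int x\,d\mu$, so the ratio $\Lambda$ of the masses of $L\nu$ and $LQ$ is at least $1$. The means $\Phi,\Phi'$ of $\phi$ under the normalisations of $L\nu$ and $LQ$ satisfy $\Phi\geq\Phi'$. Now
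$$\int\phi\,dP_0^n=\Phi-(\Phi-\Phi')\,\frac{b_i}{\Lambda-(\Lambda-1)b_i},$$
which is concave in $b_i\in[0,1)$.

{\it The second inequality.} By Jensen's inequality it suffices to show that $f(b)=\int\phi\,d\K_b$ is convex on $[0,1)$. For $0<z<1/h$ put
$$G(z)=\int\frac{Q(dx)}{1-zx},\qquad G_\phi(z)=\int\frac{\phi(x)Q(dx)}{1-zx},\qquad r(z)=\frac{G_\phi'(z)}{G'(z)}.$$
Here $r(z)$ is the mean of $\phi$ under the probability measure proportional to $x(1-zx)^{-2}Q(dx)$. Thus $r\leq\phi(h)$. Moreover $r'(z)$ is the covariance, under that measure, of the nondecreasing functions $\phi(x)$ and $2x/(1-zx)$. So $r'\geq0$.

For $b>b_*$, Theorem \ref{king} gives $b=1/G(z)$ and $f(b)=G_\phi(z)/G(z)$. Hence
$$f'(b)=G_\phi(z)-G(z)r(z),\qquad\frac{d}{dz}\big(G_\phi-Gr\big)=-Gr'\leq0.$$
Since $z$ decreases with $b$, the function $f$ is convex on $(b_*,1)$.

If $b_*=0$, we conclude by noting that $f(0)=\phi(h)\geq f(b)$ for all $b$. If $b_*>0$, then $f$ is affine on $[0,b_*]$ with slope $G_\phi(1/h)-G(1/h)\phi(h)$, and it is continuous at $b_*$ by dominated convergence. Because $r\leq\phi(h)$, this slope is at most $f'(b_*+)$. So $f$ is convex on $[0,1)$.\qed

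\section{Appendix}

\subsection{Appendix A}
The scales in the next lemma are a version of P\'olya peaks.

\begin{lemma}\label{peak}
If $1<\mu<1/\sigma<\lambda$, then (\ref{peaks}) holds for arbitrarily large $N$.
\end{lemma}
\begin{proof}
By (\ref{qtail}), $n^\lambda q(n)$ is unbounded and $n^\mu q(n)\to0$. Choose an arbitrarily large $n_0$ at which $n^\lambda q(n)$ attains its maximum over $[1,n_0]$. Let $N$ maximise $n^\mu q(n)$ over $n\geq n_0$. This gives the bound for $n\geq N$. For $n_0\leq n\leq N$ we have $n^\lambda q(n)\leq n^{\lambda-\mu}N^\mu q(N)\leq N^\lambda q(N)$. The case $n<n_0$ follows from the choice of $n_0$.
\end{proof}

\subsection{Appendix B}
We recall the proof of a classical property of renewal sequences.

\begin{lemma}\label{mono}
In the normalised setting, $w_n=\E[Z_n]$ is nonincreasing in $n\geq0$.
\end{lemma}
\begin{proof}
Write $q(n)=\int x^nQ'(dx)$ for a finite measure $Q'$ on $[0,1]$. On $L^2(Q')$ let $v(x)=\sqrt x$ and $Hf=xf+\langle v,f\rangle v$. As $\langle v,x^{d-1}v\rangle=q(d)$, expanding the power gives $w_{n+1}=\langle v,H^nv\rangle$. The operator $H$ is self-adjoint and nonnegative, so $(w_{n+1})_{n\geq0}$ is the moment sequence of a measure on $[0,\infty)$. Since $w_n\leq1=w_0$, this measure is carried by $[0,1]$, and the claim follows.
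\end{proof}

\subsection{Appendix C}
For probability measures on $[0,h]$, write $\mu\succeq\mu'$ if
$$\mu'=pQ\qquad\text{and}\qquad\mu=r\mu'+c\,\delta_h,$$
where $c\geq0$ and $p,r$ are nonnegative functions such that $p$ and $(r-1)_+$ are nondecreasing.

\begin{lemma}\label{order}
If $\mu\succeq\mu'$, then $\int\phi\,d\mu\geq\int\phi\,d\mu'$ for every bounded nondecreasing $\phi$. The relation $\succeq$ is preserved when one step of (\ref{rec}), with the same mutation probability $b$, is applied to both measures.
\end{lemma}
\begin{proof}
The set $\{r>1\}$ is empty or an interval ending at $h$. Let $\phi_0$ be the infimum of $\phi$ over $\{r>1\}\cup\{h\}$. Then $(\phi-\phi_0)(r-1)\geq0$, and
$$\int\phi\,d\mu-\int\phi\,d\mu'=\int(\phi-\phi_0)(r-1)\,d\mu'+c\,(\phi(h)-\phi_0)\geq0.$$
In particular the means satisfy $m\geq m'>0$.

After one step, $\mu'$ becomes $(v+b)Q$, where $v(x)=(1-b)xp(x)/m'$ is nondecreasing. The measure $\mu$ becomes $\widetilde r\,(v+b)Q$ plus an atom at $h$, where
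$$\widetilde r-1=\Big(\frac{m'}m\,r-1\Big)\frac v{v+b},$$
with the convention $0/0=0$. The factor $v/(v+b)$ is nonnegative and nondecreasing. Since $m'\leq m$, the positive part of the first factor equals $(\frac{m'}m\max(r,1)-1)_+$, which is also nondecreasing. Hence $(\widetilde r-1)_+$ is nondecreasing.
\end{proof}

\end{document}
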